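\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tail}{Tail}
\newcommand{\id}{\mathrm{id}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Uu}{\mathcal U}
\newcommand{\Xx}{\mathcal X}
\newcommand{\bh}{\Bb(\Hh)}
\newcommand{\bx}{\Bb(\Xx)}
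\newcommand{\ba}{\mathbf a}

\begin{document}

\title[Endomorphisms of $\bh$ and their tails]{Endomorphisms of $\bh$,
tail-preserving extensions, and the universality of product states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A unital endomorphism of $\bh$ restricts to an automorphism of its tail
algebra. We prove that this automorphism is a complete invariant for a
natural weakening of conjugacy: two endomorphisms have a common extension
with no larger tail if and only if their tail automorphisms are conjugate.
No assumption is made on the tail or on the index, and the same theorem holds
for $E_0$-semigroups. The common extension can be taken of index two or, in
continuous time, cocycle conjugate to the CCR flow of rank one. More
generally, an endomorphism or $E_0$-semigroup of any von Neumann algebra
extends to a type~I factor without enlarging its tail exactly when the tail
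is injective. We deduce that every shift of a von Neumann algebra is a
restriction of a product shift of index two, and that every ergodic
endomorphism in the class studied by Fowler and Laca is a restriction of one
arising from a pure product state of the same period.
\end{abstract}
\maketitle

\section*{Introduction.}

In this paper Hilbert spaces are separable, von Neumann algebras have
separable predual, and endomorphisms are normal, unital and injective. An
endomorphism $\alpha$ of a von Neumann algebra $M$ acts as an automorphism on
its {\em tail algebra\/} $\bigcap_k\alpha^k(M)$. We call this algebra,
together with the automorphism, the {\em tail system\/} of $\alpha$. Following
Powers \cite{pow88}, $\alpha$ is a {\em shift\/} if its tail is $\CC$. The same
definitions apply to $E_0$-semigroups. Our aim is to find out exactly how much
of an endomorphism of $\bh$ is determined by its tail system.

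The problem of classifying the endomorphisms of $\bh$ was raised in
\cite{pow88} and pursued in \cite{sta,laca,bjp,fl}. Fowler and Laca \cite{fl}
treat the ergodic endomorphisms whose tail has a minimal projection. They show
that the tail is then $\CC^p$ or $\ell^\infty(\ZZ)$, they reduce conjugacy to
an equivalence relation on the pure states of the core of a Cuntz algebra, and
they make that relation explicit for strictly periodic product states. This
leaves two difficulties. General tails are out of reach of the method, and the
relation on pure states is itself intractable. It is non-smooth already for
shifts \cite{bjp}, and unitary equivalence of pure states of a UHF algebra
cannot be classified by countable structures \cite{klp,far}. In continuous
time there is the further complication of semigroups without units
\cite{pow87}.

Symbolic dynamics suggests a way forward. Adler and Marcus \cite{am} replaced
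conjugacy of irreducible shifts of finite type by the existence of a suitably
small common extension, and showed that entropy and period are then complete
invariants. For endomorphisms, we shall regard an extension as small if it
creates no new asymptotic behaviour, that is, if it has the same tail. Our
classification theorem, Corollary~\ref{cor:classify}, reads as follows.

\smallskip
{\em Two endomorphisms of $\bh$, or two $E_0$-semigroups on $\bh$, have a
common tail-preserving extension on a type~I factor if and only if their tail
systems are conjugate.}
\smallskip

\noindent This relation is coarser than conjugacy, and we do not claim to
classify endomorphisms up to conjugacy. In return the theorem covers all
endomorphisms. For two shifts the tensor product is a common extension. In
general the tensor product doubles the tail, and it is not even evident that
the relation is transitive.

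The classification is a consequence of an extension theorem for arbitrary von
Neumann algebras. Arveson and Kishimoto \cite{ak} extend an $E_0$-semigroup to
a group of automorphisms of a type~I factor, which makes the tail as large as
possible. Extensions to the standard Hilbert space of a factor are studied in
\cite{biss}, and the tail system is identified as the asymptotic lift in
\cite{arv07,ac}. We show that {\em an extension to a type~I factor with the
same tail exists if and only if the tail is injective}. Moreover, the
extension can always be chosen of index two. In continuous time it can be
chosen cocycle conjugate to the CCR flow of rank one, even when the original
semigroup is of type~III. The first of these facts is reminiscent of Krengel's
theorem on two-set generators \cite{kre}.

The construction also shows that the first examples in the subject contain all
the others. {\em Every shift of a von Neumann algebra is a restriction of a
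product shift of index two}, and every ergodic endomorphism considered in
\cite{fl} is a restriction of one of the product state examples of
\cite[\S5]{fl}.

The extension is a skew product over a nonsingular Bernoulli shift, or its
Poisson analogue, which serves as an imprecise clock. Between ticks the fibre
evolves reversibly, apart from short intervals in which a piece of the
commutant of the tail is discarded. The ticks are so far apart that the given
endomorphism has time to become almost indistinguishable from the reversible
evolution. They are random enough that the clock contributes nothing to the
tail. Two of the ingredients are old. The approximation of an intertwiner by
unitaries from an increasing sequence of relative commutants goes back to
Powers \cite{pow67}, and time-dependent random walks were used to produce
prescribed boundaries by Connes and Woods \cite{cw}.

After some preliminaries, we solve in Section~\ref{sec:intertwine} a sequence
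of intertwining equations, one for each tick. The clock is introduced in
Section~\ref{sec:clock}, where these solutions are assembled into an
embedding. Section~\ref{sec:extensions} contains the main result,
Theorem~\ref{thm:main}, and its consequences for classification.
Section~\ref{sec:examples} has three parts. Example~A proves the universality
of product states. Example~B shows that no single shift is universal, and
Example~C that extensions cannot be replaced by tensor products with shifts.

\section{Preliminaries.}\label{sec:prelim}

We treat discrete and continuous time together. Let $P$ be either
$\NN=\{0,1,\dots\}$ or $\RR_+$; intervals are understood to be intersected with
$P$. A {\em semigroup\/} on $M$ is a family $(\alpha_t)_{t\in P}$ of
endomorphisms with $\alpha_0=\id$ and $\alpha_s\alpha_t=\alpha_{s+t}$, such that
$t\mapsto\alpha_t(x)$ is $\sigma$-weakly continuous. Thus it is a single
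endomorphism when $P=\NN$ and an $E_0$-semigroup when $P=\RR_+$. We put
$\tail(\alpha):=\bigcap_t\alpha_t(M)$, and call $\alpha$ a shift if
$\tail(\alpha)=\CC$. The restrictions of the $\alpha_t$ to the tail are
automorphisms, so they extend to an action of the group $P-P$. By weak$^*$
compactness of the unit ball,
\begin{equation}\label{eq:martingale}
\lim_{t\to\infty}\norm{\rho\circ\alpha_t}=\norm{\rho|_{\tail(\alpha)}},
\qquad\rho\in M_*.
\end{equation}

\begin{definition}
An {\em embedding\/} of $(M,\alpha)$ in $(N,\delta)$ is a normal unital
injective ${}^*$-homomorphism $j:M\to N$ with $j\alpha_t=\delta_tj$ for all
$t$. We then call $\delta$ an {\em extension\/} of $\alpha$, and $\alpha$ a
{\em restriction\/} of $\delta$. The extension is {\em tail-preserving\/} if
$j(\tail(\alpha))=\tail(\delta)$.
\end{definition}

By \eqref{eq:martingale}, an extension is tail-preserving exactly when any two
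normal states of $N$ which merge asymptotically on $j(M)$ do so on all of $N$.

Call a faithful normal unital representation {\em ample\/} if its commutant is
properly infinite. Any two ample representations of a von Neumann algebra are
unitarily equivalent \cite[\S V.3]{tak}. An ample representation stays ample
when it is restricted to a subalgebra or composed with an endomorphism on
either side. The next lemma is a form of the result of \cite{ak}.

\begin{lemma}\label{lem:implement}
If $\alpha$ is a semigroup on $M$, then there are an ample representation
$\Pi$ of $M$ and a strongly continuous unitary group $(U_t)_{t\in P-P}$ such
that $\Pi\alpha_t=\Ad U_t\circ\Pi$ for $t\in P$.
\end{lemma}

\begin{proof}
Take an ample representation $\pi$ and a unitary $U$ with
$\pi\alpha_1=\Ad U\circ\pi$. This suffices if $P=\NN$. If $P=\RR_+$, put
$\pi_s:=\Ad U^{-n}\circ\pi\alpha_{s+n}$ for $s\in\RR$, where $n\ge|s|$ is any
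integer. This does not depend on $n$, and $\pi_s\alpha_t=\pi_{s+t}$. Let $\Pi$
be an infinite multiple of $\int^\oplus_\RR\pi_s\,ds$, and let $U_t$ be
translation.
\end{proof}

For a Borel set $I\subseteq P$, let $\Gamma(I)$ be the $L^2$-space of the
collection of finite subsets of $I$. The measure is counting measure if
$P=\NN$. If $P=\RR_+$ it is Lebesgue measure on increasing $k$-tuples, for each
$k\geq1$, together with a unit mass at $\emptyset$; thus $\Gamma(I)$ is the
symmetric Fock space over $L^2(I)$. We have
$\Gamma(I\cup J)=\Gamma(I)\otimes\Gamma(J)$ for disjoint sets. We write
$\Gamma_t:=\Gamma([0,t))$ and use translation to identify
$\Gamma_s\otimes\Gamma_t$ with $\Gamma_{s+t}$.

A measurable family of unitaries $D_t:\Hh\to\Gamma_t\otimes\Hh$ with
\begin{equation}\label{eq:fock}
D_{s+t}=(1\otimes D_t)D_s
\end{equation}
defines a semigroup $\delta_t(Y):=D_t^*(1\otimes Y)D_t$ on $\bh$. Continuity is
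automatic: the predual semigroup is measurable on a separable space, hence
continuous for $t>0$, and it consists of surjections. We say that such a
$\delta$ is of {\em Fock type}. For $P=\NN$ this means that $\delta_1$ has index
two. For $P=\RR_+$ the product system of $\delta$ is $(\Gamma_t)$, so $\delta$
is cocycle conjugate to the CCR flow of rank one \cite{arv89}. The
{\em standard shift\/} $\sigma$ is obtained from the natural unitaries
$\Sigma_t:\Gamma(P)\to\Gamma_t\otimes\Gamma(P)$.

\begin{example}\label{ex:product}
For a locally finite set $\omega\subset P$, put $S_t\omega:=(\omega-t)\cap P$.
Let $\lambda:P\to(0,\frac12]$ be a Borel function with
\begin{equation}\label{eq:kakutani}
\sqrt{\lambda(\cdot+t)}-\sqrt\lambda\in L^2(P),\qquad t\in P.
\end{equation}
If $P=\NN$, let $\nu$ be the law of the random set which contains each $k$
independently with probability $\lambda(k)$. If $P=\RR_+$, let $\nu$ be the law
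of the Poisson process of intensity $\lambda$. By Kakutani's theorem
\cite{kak} and its Poisson version \cite{taka}, condition \eqref{eq:kakutani}
implies that the image of $\nu$ under $S_t$ is equivalent to $\nu$. Hence the
change of variables $\omega\mapsto(\omega\cap[0,t),S_t\omega)$, corrected by
the square root of its Radon--Nikodym derivative, is a unitary
\[
G_t:L^2(\nu)\to\Gamma_t\otimes L^2(\nu).
\]
These unitaries satisfy \eqref{eq:fock}. We call the resulting semigroup
$\gamma^\lambda$ a {\em product shift}. For $P=\NN$ it is the shift which
\cite{sta,laca,fl} associate with the pure product state given by the vectors
$(\sqrt{1-\lambda(k)},\sqrt{\lambda(k)})\in\CC^2$. For $P=\RR_+$ the role of the
product state is played by the coherent state with amplitude $\sqrt\lambda$.

We need only one kind of $\lambda$. Throughout the paper $w_m:=4^m$. Given
disjoint intervals $I_m=[t_m,t_m+w_m)$, $m\ge1$, with $t_m\in\NN$ increasing,
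put
\begin{equation}\label{eq:lambda}
\lambda:=2^{-m}\text{ on }I_m,\qquad\lambda(t):=2^{-t-1}\text{ elsewhere.}
\end{equation}
Then $\sqrt\lambda$ differs from $\sum_m2^{-m/2}1_{I_m}$ by an element of
$L^2(P)$, and translation by $t$ moves the $m^{th}$ summand by at most
$2^{-m/2}\sqrt{2t}$ in norm. So \eqref{eq:kakutani} holds. The probability that
$\omega$ misses $I_m$ is at most $e^{-2^m}$. Therefore almost every $\omega$
meets all but finitely many $I_m$ and has only finitely many points outside
them.
\end{example}

\section{An intertwining equation.}\label{sec:intertwine}

\begin{notation}\label{not:setup}
Let $\theta$ be a continuous action of $P-P$ on a von Neumann algebra $T$.
Represent $T$ amply on a Hilbert space $\Xx$, and fix a strongly continuous
unitary group $W_t$ on $\Xx$ such that $\Theta_t:=\Ad W_t$ extends $\theta_t$.
This is possible by Lemma~\ref{lem:implement}. An endomorphism of $\bx$ is
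{\em neutral\/} if it fixes $T$ pointwise.

Suppose we are given countably many semigroups $(M^i,\alpha^i)$, each with tail
system $(T,\theta)$. By Lemma~\ref{lem:implement} and the uniqueness of ample
representations of $T$, we may assume that $T\subseteq M^i\subseteq\bx$, that
$M^i$ acts amply, and that $\alpha^i_t$ is the restriction to $M^i$ of a group
$A^i_t=\Ad U^i_t$. We usually omit the superscript $i$.

We are going to select, in the order
\[
\Psi_1,\ R_1,\ \Psi_2,\ R_2,\ \dots,
\]
finite nonempty sets $\Psi_m$ of neutral endomorphisms and positive integers
$R_m$. Put $d_m:=2w_{m+1}$. A {\em letter of level $m$\/} is a pair
$a=(\psi,e)$ with $\psi\in\Psi_m$ and $e\in[0,d_m]$, and for such a letter we
define
\begin{equation}\label{eq:phi}
\varphi_a:=\Theta_{-e}\,\psi\,\Theta_{R_m}.
\end{equation}
The letters of level $m$ form a compact space. A {\em word of level $m$\/} is a
sequence $\ba=(a_m,a_{m+1},\dots)$ in which $a_r=(\psi_r,e_r)$ has level $r$.
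We write $\ba'$ for $(a_{m+1},a_{m+2},\dots)$.
\end{notation}

The unitary group $\Uu(\Xx)$ carries the strong topology, in which it is
Polish. The map $(a,v)\mapsto\varphi_a(v)$ is jointly continuous. Since
$\varphi_a(T)=T$, we have $\varphi_a(T')\subseteq T'$.

\begin{prop}\label{prop:intertwine}
Suppose each $R_m$ is sufficiently large in terms of the selections which
precede it. Then for each $i$, each $m$ and each word $\ba$ of level $m$ there
is a neutral automorphism $K_{m,\ba}$ of $\bx$, Borel in $\ba$, such that
\begin{equation}\label{eq:intertwine}
K_{m,\ba}\,A_{R_m}(x)=\varphi_{a_m}\,K_{m+1,\ba'}\,A_{e_m}(x),\qquad x\in M.
\end{equation}
\end{prop}

\begin{proof}
We start from the neutral automorphisms $K_1:=\id$ and
$K_{m+1}:=\Theta_{-R_m}A_{R_m}$. For a letter $a=(\psi,e)$ of level $m$, the
endomorphism $\kappa_a:=\Theta_{-e}\psi A_e$ is neutral, does not depend on
$R_m$, and satisfies
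\begin{equation}\label{eq:kappa}
\varphi_aK_{m+1}A_e=\kappa_aA_{R_m}.
\end{equation}

\medskip
\noindent{\sc Claim:} Let $O$ be an open neighbourhood of $1$ in $\Uu(\Xx)$. If
$R_m$ is large enough, there is a Borel map $a\mapsto v_a\in O\cap T'$ on the
letters of level $m$, with relatively compact range, such that
\begin{equation}\label{eq:v}
\Ad v_a\circ K_m\alpha_{R_m}=\kappa_a\alpha_{R_m}.
\end{equation}

\noindent{\em Proof of Claim:\/} Since $\psi|_M$ is ample, it is implemented by
a unitary $z_\psi$. Write $K_m=\Ad k$ and put
$z_a:=W_{-e}\,\psi(U_e)\,z_\psi k^*$. Then $z_a$ is continuous in $a$, and
$\Ad z_a\circ K_m=\kappa_a$ on $M$. In particular $z_a\in T'$.

The algebras $N_R:=K_m(\alpha_R(M))'$ increase with $R$ and generate $T'$. By
Kaplansky's density theorem their unitaries are dense in $\Uu(T')$. So the
compact set $\{z_a\}$ is covered by finitely many sets $On_1,\dots,On_q$, where
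the $n_l$ are unitaries in one $N_R$. Let $v_a:=z_an_l^*$ for the least $l$
with $z_a\in On_l$. For any $R_m\ge R$ the unitary $n_l$ commutes with
$K_m\alpha_{R_m}(M)$, and \eqref{eq:v} follows. This proves the claim.

\medskip
Note that $v_a=z_a$ satisfies \eqref{eq:v} for every $R_m$. For $r\ge m$ put
\[
u^r_{m,\ba}:=\varphi_{a_m}\cdots\varphi_{a_{r-1}}(v_{a_r})\;\cdots\;
\varphi_{a_m}(v_{a_{m+1}})\;v_{a_m}.
\]
Fix a complete metric on $\Uu(\Xx)$. When $R_r$ is to be selected, the maps
$\varphi_{a_m}\cdots\varphi_{a_{r-1}}$ and the unitaries $u^{r-1}_{m,\ba}$,
$m<r$, are already known. The former depend continuously on a compact
parameter, and the latter lie in a compact set. So there is a neighbourhood $O$
of $1$ such that $v_{a_r}\in O$ forces $u^r_{m,\ba}$ to be within $2^{-r}$ of
$u^{r-1}_{m,\ba}$, for all $m<r$, all $\ba$ and all $i\le r$. We apply the claim
with this $O$ for $i\le r$, and take $v_a=z_a$ for $i>r$.

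For every $i$ the limit $u_{m,\ba}:=\lim_ru^r_{m,\ba}$ now exists in $\Uu(T')$.
It is Borel in $\ba$, and $u_{m,\ba}=\varphi_{a_m}(u_{m+1,\ba'})\,v_{a_m}$. Put
$K_{m,\ba}:=\Ad u_{m,\ba}\circ K_m$. By \eqref{eq:kappa} and \eqref{eq:v}, on
$M$ we have
\[
\varphi_{a_m}K_{m+1,\ba'}A_{e_m}
=\Ad\varphi_{a_m}(u_{m+1,\ba'})\circ\kappa_{a_m}\alpha_{R_m}
=\Ad u_{m,\ba}\circ K_m\alpha_{R_m}.\qedhere
\]
\end{proof}

The sets $\Psi_m$ are still at our disposal, and we use them to control the
tail. By the uniqueness of ample representations we can write
$\Xx=\Gamma(P)\otimes\Xx'$ with $T$ acting on $\Xx'$. We keep the symbols
$\Sigma_t$ and $\sigma_t$ for $\Sigma_t\otimes1$ and $\sigma_t\otimes\id$. Thus
each $\sigma_t$ is neutral.

\begin{prop}\label{prop:exhaust}
Suppose $T$ is injective. Then each $\Psi_m$ can be selected to consist of one
endomorphism $\psi_m=\Ad y_m\circ\sigma_{s_m}$, where $y_m\in\Uu(T')$ and $s_m$
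is a positive integer, in such a way that for all $m$ and all words $\ba$ of
level $m$
\begin{equation}\label{eq:exhaust}
\bigcap_{r\ge m}\varphi_{a_m}\cdots\varphi_{a_r}(\bx)=T.
\end{equation}
\end{prop}

\begin{proof}
The algebra $T'$ is injective, hence approximately finite dimensional
\cite{con}, \cite[Chapter~XVI]{tak}. It is also properly infinite, so by
\cite{ew} it is generated by an increasing sequence of unital subfactors
$F_k\cong M_{2^k}$.

The commutant of $\sigma_k(\bx)$ is a copy of $\Bb(\Gamma_k)$ in $T'$, and it
contains a unital copy of $M_{2^k}$. Any two such copies are unitarily
conjugate in $T'$, because their minimal projections are equivalent to $1$. So
for each $k$ there is $y\in\Uu(T')$ with $\Ad y\circ\sigma_k(\bx)\subseteq F_k'$.

Fix a metric for the strong topology on the unit ball of $\bx$, and a dense
sequence $(x_l)$ in the unit ball of $T'$. When $\Psi_r$ is to be selected,
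consider the endomorphisms
\[
\Phi=\varphi_{a_m}\cdots\varphi_{a_{r-1}}\Theta_{-e},
\qquad m\le r,\quad e\in[0,d_r].
\]
For each of them the algebras $\Phi(F_k')$ decrease to $\Phi(T)=T$. Hence for
all large $k$ the unit ball of $\Phi(F_k')'$ contains elements at distance less
than $1/r$ from each of $x_1,\dots,x_r$. For fixed $m$, these endomorphisms
differ from one of them by conjugation with a unitary which depends
continuously on $(e_m,\dots,e_{r-1},e)$. So the last condition is open in the
parameters, and by compactness one $k$ serves for all $\Phi$. Put $s_r:=k$ and
choose $y_r$ so that $\psi_r(\bx)\subseteq F_k'$.

The range of $\varphi_{a_m}\cdots\varphi_{a_r}$ is $\Phi\psi_r(\bx)$ for one of
the above $\Phi$. It follows that every $x_l$ commutes with the intersection in
\eqref{eq:exhaust}. So the intersection is contained in $T$, and the reverse
inclusion is clear.
\end{proof}

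\section{A class of skew products.}\label{sec:clock}

We keep Notation~\ref{not:setup}. We assume that an integer $s_m\ge0$ is
selected along with each $\Psi_m$, that the $R_m$ are large enough for
Proposition~\ref{prop:intertwine}, and that
\begin{equation}\label{eq:growth}
R_{m+1}\ge s_m+(2m+2)d_m.
\end{equation}
Put $t_1:=0$ and $t_{m+1}:=t_m+R_{m+1}-w_{m+1}$. Define $\lambda$ by
\eqref{eq:lambda}, and let $\nu$ be the corresponding measure. The ticks of our
clock will be the last points of $\omega$ in the intervals $I_m$. They have to
be described without reference to the origin of time.

\begin{definition}\label{def:marker}
A point $\tau$ of a locally finite set $\omega\subset P$ is an
{\em $m$-marker\/} if there are points $\tau=\tau_m<\tau_{m+1}<\cdots$ of
$\omega$ such that for all $r\ge m$
\begin{gather}
R_{r+1}-d_r\le\tau_{r+1}-\tau_r\le R_{r+1},\label{eq:gap}\\
\omega\cap(\tau_r,\tau_{r+1}-w_{r+1}]=\emptyset.\label{eq:empty}
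\end{gather}
Let $\Omega$ be the set of those $\omega$ which have a marker.
\end{definition}

Whether $\tau$ is an $m$-marker depends only on $S_\tau\omega$, and by K\"onig's
lemma this is a Borel condition. Thus the markers of $S_t\omega$ are the
translates of the markers $\tau\ge t$ of $\omega$, and $S_t^{-1}\Omega=\Omega$.
From \eqref{eq:growth} and \eqref{eq:gap} we get
\begin{equation}\label{eq:room}
\tau_{r+1}-w_{r+1}-s_r>\tau_r+2rd_r.
\end{equation}

\begin{lemma}\label{lem:marker}
\textup{(1)} Suppose $(\tau_r)$ and $(\tau'_r)$ are sequences in a set
$\tilde\omega$ which satisfy \eqref{eq:gap}. If $\tilde\omega$ misses
$(\tau_r,\tau_r+2rd_r]$ and $(\tau'_r,\tau'_r+2rd_r]$ for all large $r$, then
$\tau_r=\tau'_r$ for all large $r$.

\medskip
\textup{(2)} The markers of any $\omega\in\Omega$ form a single sequence
$\tau_m<\tau_{m+1}<\cdots$ as in Definition~\ref{def:marker}, and each of them
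is an $r$-marker for only one $r$.

\medskip
\textup{(3)} $\nu(\Omega)=1$.
\end{lemma}

\begin{proof}
(1) By \eqref{eq:gap}, $|\tau_r-\tau_r'|\le C+\sum_{l<r}d_l$ for a constant $C$.
This is less than $2rd_r$ for large $r$, and then neither point can lie to the
right of the other.

(2) By (1), \eqref{eq:empty} and \eqref{eq:room}, two sequences as in the
definition agree for large $r$. Since $\tau_r$ is the last point of $\omega$ not
exceeding $\tau_{r+1}-w_{r+1}$, they agree wherever both are defined.

(3) For almost every $\omega$ and all large $r$, the set $\omega$ meets $I_r$
and has no points between $I_r$ and $I_{r+1}$. Let $\tau_r$ be its last point in
$I_r$. Then $\tau_{r+1}-\tau_r$ lies between $R_{r+1}-w_{r+1}-w_r$ and
$R_{r+1}$, and $\tau_{r+1}-w_{r+1}<t_{r+1}$. So \eqref{eq:gap} and
\eqref{eq:empty} hold.
\end{proof}

\begin{definition}\label{def:cocycle}
An {\em admissible cocycle\/} is a Borel family $\eta^t_\omega$, for $t\in P$
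and $\omega\in\Omega$, of endomorphisms of $\bx$ such that
\begin{itemize}
\item $\eta^0_\omega=\id$,
$\eta^{s+t}_\omega=\eta^s_\omega\,\eta^t_{S_s\omega}$, and
$\eta^t_\omega|_T=\theta_t$;
\item if $\omega$ has an $m$-marker at $0$ and its next marker at $\ell$, then
\begin{equation}\label{eq:epoch}
\eta^\ell_\omega=\Theta_{-R_m}\,\varphi_a\,\Theta_{R_{m+1}}
\end{equation}
for a letter $a=(\psi,R_{m+1}-\ell)$ of level $m$ which is a Borel function of
$\omega$.
\end{itemize}
\end{definition}

Given such a cocycle, each $m$-marker $\tau_m$ of $\omega$ determines a word of
level $m$, whose $r^{th}$ letter is the one assigned to $S_{\tau_r}\omega$.

\begin{prop}\label{prop:embed}
Let $\eta$ be an admissible cocycle, and let $\Omega_0\subseteq\Omega$ be a
Borel set of positive measure with $S_t\Omega_0\subseteq\Omega_0$ for all $t$.
Let $\Hh:=L^2(\Omega_0,\nu)\otimes\Xx$. Suppose $\delta$ is a semigroup on $\bh$
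which acts on decomposable operators by
\begin{equation}\label{eq:skew}
\delta_t(Y)(\omega)=\eta^t_\omega\bigl(Y(S_t\omega)\bigr).
\end{equation}

\textup{(1)} For each $i$ there is an embedding $j^i$ of $(M^i,\alpha^i)$ in
$(\bh,\delta)$ with $j^i(x)=1\otimes x$ for $x\in T$.

\medskip
\textup{(2)} If $\bigcap_t\eta^t_\omega(\bx)=T$ for almost every $\omega$, and
if $\tail(\delta)$ commutes with $L^\infty(\Omega_0)\otimes1$, then
$\tail(\delta)=1\otimes T$.
\end{prop}

\begin{proof}
(1) For $\omega\in\Omega$ let $\tau$ be the first strictly positive marker. Say
it is an $m$-marker, and let $\ba$ be the word it determines. Define
\begin{equation}\label{eq:j}
j_\omega(x):=\eta^\tau_\omega\,\Theta_{-R_m}\,K_{m,\ba}\,A_{R_m-\tau}(x),
\qquad x\in M.
\end{equation}
This makes sense even if $\tau>R_m$, because $A$ is a group. Each $j_\omega$ is
a faithful normal unital representation which is the identity on $T$, and
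$\omega\mapsto j_\omega(x)$ is Borel. We claim that
\begin{equation}\label{eq:covariant}
j_\omega\,\alpha_t=\eta^t_\omega\,j_{S_t\omega},\qquad t\in P.
\end{equation}
By the cocycle identity it is enough to consider $t\le\tau$. If $t<\tau$, the
data for $S_t\omega$ are $m$, $\ba$ and $\tau-t$, and \eqref{eq:covariant} is
immediate. If $t=\tau$, the data for $S_\tau\omega$ are $m+1$, $\ba'$ and
$\ell=R_{m+1}-e_m$. By \eqref{eq:epoch} and \eqref{eq:intertwine}, on $M$ we
have
\[
j_{S_\tau\omega}=\Theta_{-R_m}\,\varphi_{a_m}K_{m+1,\ba'}A_{e_m}
=\Theta_{-R_m}\,K_{m,\ba}\,A_{R_m}.
\]
Applying $\eta^\tau_\omega$ gives $j_\omega\alpha_\tau$, as required. By
\eqref{eq:skew} and \eqref{eq:covariant},
$j(x):=\int^\oplus_{\Omega_0}j_\omega(x)\,d\nu(\omega)$ is an embedding.

(2) Clearly $1\otimes T\subseteq\tail(\delta)$. Let $Y\in\tail(\delta)$, and for
$k\in\NN$ write $Y=\delta_k(Y_k)$ with $Y_k\in\tail(\delta)$. All these
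operators are decomposable. By \eqref{eq:skew}, $Y(\omega)$ lies in every
$\eta^k_\omega(\bx)$, hence in $T$, for almost every $\omega$. The same is true
of each $Y_k$, and so $Y(\omega)=\theta_k(Y_k(S_k\omega))$.

Let $\rho\in T_*$, and put $g_k(\omega):=\rho\theta_k(Y_k(\omega))$ on
$\Omega_0$ and $g_k:=0$ elsewhere. Almost everywhere on $\Omega_0$, the function
$\rho(Y(\cdot))$ equals $\lim_kg_k\circ S_k$. The upper limits of the real and
imaginary parts of $g_k\circ S_k$ are tail functions, so they are constant by
Kolmogorov's zero-one law. As $T_*$ is separable, $Y$ is constant.
\end{proof}

\section{Extensions to $\bh$.}\label{sec:extensions}

\begin{theorem}\label{thm:main}
Suppose $\theta$ is a continuous action of $P-P$ on an injective von Neumann
algebra $T$, and $(M^i,\alpha^i)$ are countably many semigroups over $P$, each
with tail system $(T,\theta)$. Then there is a semigroup $\delta$ of Fock type
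on $\bh$, with tail system $(T,\theta)$, and there are embeddings of the
$(M^i,\alpha^i)$ in $(\bh,\delta)$ which are the identity on $T$.
\end{theorem}

\begin{proof}
Select $\psi_m=\Ad y_m\circ\sigma_{s_m}$ as in Proposition~\ref{prop:exhaust},
and select the $R_m$ as in Section~\ref{sec:clock}. If $\tau$ is an
$(m+1)$-marker of $\omega\in\Omega$, with $m\ge1$, its {\em window\/} is the
interval
\[
[\tau-w_{m+1}-s_m,\ \tau-w_{m+1}).
\]
Let $F(\omega)\subseteq P$ be the union of the windows, and put
\[
\Omega_0:=\{\omega\in\Omega:\omega\cap F(\omega)=\emptyset\}.
\]
We have $F(S_t\omega)=S_tF(\omega)$, so $S_t\Omega_0\subseteq\Omega_0$. By
\eqref{eq:room} and \eqref{eq:empty}, the window of $\tau_{r+1}$ lies strictly
between $\tau_r$ and $\tau_{r+1}$ and misses $\omega$, whenever both markers
exist. So for every $\omega\in\Omega$ we have $S_k\omega\in\Omega_0$ for large
$k$. Since the $S_k$ are nonsingular, $\nu(\Omega_0)>0$.

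We next define unitaries
\[
V_t(\omega):\Xx\to\Gamma\bigl(F(\omega)\cap[0,t)\bigr)\otimes\Xx.
\]
Cut $[0,t)$ into intervals $[b,c)$, each of which is either disjoint from
$F(\omega)$ or contained in a window. Then compose the following unitaries in
order of increasing time, each acting on the factor $\Xx$. For an interval
disjoint from $F(\omega)$ use $W_{c-b}^*$. For an interval in the window of an
$(m+1)$-marker $\tau$, put $g(x):=R_m+R_{m+1}-\tau+x$ and use
\[
(1\otimes W_{g(c)}^*)\,\Sigma_{c-b}\,y^*\,W_{g(b)}:\Xx\to\Gamma([b,c))\otimes\Xx,
\]
where $y=y_m$ if $b=\tau-w_{m+1}-s_m$ and $y=1$ otherwise. The result does not
depend on the subdivision, and the recipe commutes with translation of time.
Hence
\[
\eta^t_\omega(Y):=V_t(\omega)^*(1\otimes Y)V_t(\omega)
\]
is a cocycle, and it restricts to $\theta_t$ on $T$.

Suppose $\omega$ has an $m$-marker at $0$ and its next marker at
$\ell=R_{m+1}-e$. Then $[0,\ell)$ contains one whole window and meets no other.
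We have $g(0)=R_m+e$ and $g(\ell)=R_m+R_{m+1}$, so
\[
\eta^\ell_\omega=\Theta_{-g(0)}\,\psi_m\,\Theta_{g(\ell)}
=\Theta_{-R_m}\,\varphi_{(\psi_m,e)}\,\Theta_{R_{m+1}}.
\]
Thus $\eta$ is admissible. For any $\omega\in\Omega$, with markers
$(\tau_r)_{r\ge m}$, it follows that
\[
\eta^{\tau_{r+1}}_\omega=\eta^{\tau_m}_\omega\,\Theta_{-R_m}\,
\varphi_{a_m}\cdots\varphi_{a_r}\,\Theta_{R_{r+1}}.
\]
So $\bigcap_t\eta^t_\omega(\bx)=T$ by \eqref{eq:exhaust}.

Let $\Hh:=L^2(\Omega_0,\nu)\otimes\Xx$. In view of Proposition~\ref{prop:embed},
the theorem follows from two claims.

\medskip
\noindent{\sc Claim~1:} There is a semigroup $\delta$ of Fock type on $\bh$
which satisfies \eqref{eq:skew}.

\noindent{\sc Claim~2:} $\tail(\delta)$ commutes with
$L^\infty(\Omega_0)\otimes1$.

\medskip
\noindent{\em Proof of Claim~1:\/} Let $0<t\le1$. A window which meets $[0,t)$
belongs to a marker greater than $1$. Therefore $F:=F(\omega)\cap[0,t)$ and
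$V_t(\omega)$ depend only on $\omega':=S_t\omega$. Moreover, $\omega\in\Omega_0$
if and only if $\omega'\in\Omega_0$ and $\omega\cap F=\emptyset$. So the unitary
$G_t$ of Example~\ref{ex:product} maps $L^2(\Omega_0)$ onto
\[
\int^\oplus_{\Omega_0}\Gamma([0,t)\setminus F)\,d\nu(\omega').
\]
Follow $G_t\otimes1$ by the unitaries
\[
1\otimes V_t:\ \Gamma([0,t)\setminus F)\otimes\Xx\longrightarrow
\Gamma([0,t)\setminus F)\otimes\Gamma(F)\otimes\Xx=\Gamma_t\otimes\Xx
\]
in each fibre. This gives a unitary $D_t:\Hh\to\Gamma_t\otimes\Hh$, measurable
in $t$.

The cocycle identities for $G$ and $V$ give \eqref{eq:fock} when $s+t\le1$. We
extend $D$ to all of $P$ by \eqref{eq:fock}; this is consistent because any two
subdivisions of $[0,t)$ have a common refinement. Formula \eqref{eq:skew} holds
for $t\le1$ by construction, and hence for all $t$.

\medskip
\noindent{\em Proof of Claim~2:\/} For $k\in\NN$, the operators
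$D_k^*(h\otimes1)D_k$, with $h$ a multiplication operator on $\Gamma_k$, commute
with $\delta_k(\bh)$. They are consistent as $k$ increases. So they define a
projection-valued measure $Q$ on the space of locally finite sets
$\tilde\omega\subset P$, with values in $\tail(\delta)'$.

The unitary $D_1$ carries multiplication by a function $f(\omega)$ to
multiplication by $f\bigl((\kappa\setminus F)\cup(\omega'+1)\bigr)$, where
$\kappa\subseteq[0,1)$ is the variable of $\Gamma_1$. By iteration, $Q$ commutes
with $L^\infty(\Omega_0)\otimes1$, and the joint spectral measure of the two is
carried by the Borel set
\[
Z:=\{(\omega,\tilde\omega):\omega\in\Omega_0,\
\omega=\tilde\omega\setminus F(\omega)\}.
\]

We show that $\tilde\omega$ determines $\omega$ on $Z$. Suppose
$(\omega,\tilde\omega)$ and $(\omega^\circ,\tilde\omega)$ both lie in $Z$. The
markers $\tau_r$ of $\omega$ belong to $\tilde\omega$. By \eqref{eq:empty} and
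\eqref{eq:room}, the interval $(\tau_r,\tau_r+2rd_r]$ misses both $\omega$ and
$F(\omega)$, so it misses $\tilde\omega$. The same holds for $\omega^\circ$. By
Lemma~\ref{lem:marker}(1), $\omega$ and $\omega^\circ$ have the same markers from
some point on. Hence they have the same windows from some point on, and
$S_k\omega=S_k\omega^\circ$ for some integer $k$. If $k\geq1$, then $F(\omega)$
and $F(\omega^\circ)$ agree on $[k-1,k)$, as we saw in the proof of Claim~1. So
$S_{k-1}\omega=S_{k-1}\omega^\circ$. By downward induction,
$\omega=\omega^\circ$.

The second coordinate projection is thus injective on $Z$, and it takes Borel
subsets of $Z$ to Borel sets \cite[Theorem~15.1]{kec}. Consequently every
projection in $L^\infty(\Omega_0)\otimes1$ is a value of $Q$. This proves
Claim~2 and the theorem.
\end{proof}

Fixed points of a semigroup lie in its tail, so $\delta$ is ergodic whenever
the $\alpha^i$ are.

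\begin{cor}\label{cor:extend}
For a semigroup $\alpha$ on a von Neumann algebra, the following are
equivalent:

\medskip
\textup{(I)} $\tail(\alpha)$ is injective;

\medskip
\textup{(II)} $\alpha$ has a tail-preserving extension on a type~I factor;

\medskip
\textup{(III)} $\alpha$ has a tail-preserving extension of Fock type.

\medskip\noindent
In particular, every endomorphism of $\bh$ is a restriction of an endomorphism
of index two with the same tail. Every $E_0$-semigroup on $\bh$ is a restriction
of a cocycle perturbation of the CCR flow of rank one with the same tail.
\end{cor}

\begin{proof}
Theorem~\ref{thm:main} gives (I)$\Rightarrow$(III), and (III)$\Rightarrow$(II)
is trivial. The tail of a semigroup on a type~I factor is the intersection of a
decreasing sequence of type~I factors, and such an intersection is injective
\cite[Chapter~XV]{tak}. This gives (II)$\Rightarrow$(I) and the last two
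assertions.
\end{proof}

\begin{cor}\label{cor:classify}
Suppose $\alpha$ and $\beta$ are semigroups over $P$ on type~I factors. Then
the following are equivalent:

\medskip
\textup{(I)} the tail systems of $\alpha$ and $\beta$ are conjugate;

\medskip
\textup{(II)} there is a semigroup on a type~I factor which is a
tail-preserving extension of both $\alpha$ and $\beta$.

\medskip\noindent
In this case the common extension can be chosen of Fock type, and so as to
induce any prescribed conjugacy of the tail systems.
\end{cor}

\begin{proof}
A tail-preserving embedding restricts to a conjugacy of tail systems, so (II)
implies (I). Conversely, use the given conjugacy to identify the two tails,
which are injective, and apply Theorem~\ref{thm:main}.
\end{proof}

We can now see which of the invariants of \cite{fl} survive. Recall that
\cite[\S4]{fl} attaches an endomorphism $\alpha_{\rho,\vartheta}$ to each
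periodic pure essential state $\rho$ of the core of a Cuntz algebra and each
representation $\vartheta$ of $C(\TT)$. We write $\mathbf z$ for the identity
function on $\TT$.

\begin{cor}\label{cor:fl}
The endomorphisms $\alpha_{\rho,\vartheta}$ and $\alpha_{\rho',\vartheta'}$,
possibly of different indices, have a common tail-preserving extension on a
type~I factor if and only if $\rho$ and $\rho'$ have the same period and
$\vartheta(\mathbf z)$ is unitarily equivalent to a scalar multiple of
$\vartheta'(\mathbf z)$.
\end{cor}

\begin{proof}
Let $p$ be the period of $\rho$. By \cite[Proposition~2.5(1)]{fl}, the tail of
$\alpha_{\rho,\vartheta}$ is the direct sum of $p$ copies of the algebra of
bounded operators on the space of $\vartheta$. The endomorphism permutes the
summands cyclically, and its $p^{th}$ power acts on each as
$\Ad\vartheta(\mathbf z)$. Such a system is determined up to conjugacy by $p$
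and the conjugacy class of $\Ad\vartheta(\mathbf z)$, and it determines both.
\end{proof}

\section{Examples.}\label{sec:examples}

\subsection*{A. Product states are universal}

When the tail is trivial, or is one of those found in \cite{fl}, the extension
can be identified explicitly.

\begin{theorem}\label{thm:product}
\textup{(1)} Any countable family of shifts of von Neumann algebras, over
$P=\NN$ or $P=\RR_+$, embeds in a single product shift $\gamma^\lambda$.

\medskip
\textup{(2)} Let $P=\NN$, and let $G$ be $\ZZ/p\ZZ$ or $\ZZ$. Any countable
family of endomorphisms whose tail system is translation on $\ell^\infty(G)$ has
a common tail-preserving extension which is the ergodic endomorphism of $\bh$
associated with a pure product state.
\end{theorem}

By \cite[Corollary~4.5]{fl}, part~(2) applies to every ergodic endomorphism of
$\bh$ whose tail has a minimal projection.

\begin{proof}
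(1) Here $T=\CC$. In the proof of Theorem~\ref{thm:main} we may take
$\Xx=\Gamma(P)$, $W_t=1$, $y_m=1$ and $s_m=1$, since \eqref{eq:exhaust} then
holds because $\sigma$ is a shift. We show that the resulting shift $\delta$ is
conjugate to $\gamma^\lambda$.

Let $\iota:L^2(\Omega_0)\to\Hh$ be tensoring with the vacuum vector of
$\Gamma(P)$. Each $\Sigma_t$ sends the vacuum to the tensor product of the
vacua, so $D_t\iota=(1\otimes\iota)G_t$ on $L^2(\Omega_0)$. The subspaces
$G_t^*(\Gamma_t\otimes L^2(\Omega_0))=L^2(S_t^{-1}\Omega_0)$ increase to
$L^2(\nu)$, and the isometries $D_t^*(1\otimes\iota)G_t$ defined on them are
compatible. They combine to an isometry $J:L^2(\nu)\to\Hh$ with
$D_tJ=(1\otimes J)G_t$. Hence $\delta_t(JYJ^*)=J\gamma^\lambda_t(Y)J^*$ for all
$Y$. In particular $JJ^*$ is fixed by $\delta$, so $J$ is unitary.

(2) Let $\Ee_0:=\ell^2(G)\otimes\CC^2$, with basis $e_{h,b}$. Let $\Xx_0$ be the
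infinite tensor power of $\Ee_0$ along $e_{0,0}$, with reference vector $\xi_0$.
Represent $T=\ell^\infty(G)$ on the first factor of
$\Xx:=\ell^2(G)\otimes\Xx_0$, and let $W_1^*$ send $e_g$ to $e_{g+1}$. Define a
unitary $V:\Xx\to\Ee_0\otimes\Xx$ by
\[
V(e_g\otimes e_{h,b}\otimes\xi):=e_{g+h,b}\otimes(e_g\otimes\xi),
\]
and put $\chi(Y):=V^*(1\otimes Y)V$. Then $\chi$ is neutral. It commutes with
$\Theta_1$, because $V$ intertwines $W_1$ with the tensor product of a
translation of $\Ee_0$ and $W_1$.

We check that $\tail(\chi)=T$. Let $q_g$ be the projection of $\Ee_0$ onto
$e_g\otimes\CC^2$. The operators $\chi^k(V^*(q_g\otimes1)V)$ converge strongly
to the minimal projection of $T$ at $g$. So the commutants of the $\chi^k(\bx)$
generate an algebra which contains $T$. Cutting by the projections of $T$, we
see that it contains every operator acting on finitely many factors of $\Xx_0$.
It is therefore $T'$.

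Select $s_m:=0$ and $\Psi_m:=\{\chi^k:1\le k\le w_{m+1}\}$, and put
\[
\eta^t_\omega:=\chi^{\#(\omega\cap[0,t))}\,\Theta_t.
\]
By \eqref{eq:empty}, $\omega$ has at most $w_{m+1}$ points in
$[\tau_m,\tau_{m+1})$, so $\eta$ is admissible. Also
$\bigcap_t\eta^t_\omega(\bx)=T$, since $\omega$ is infinite.

Let $\Omega_0:=\Omega$ and $\Ee:=\CC e_*\oplus\Ee_0$. Define a unitary
$D:\Hh\to\Ee\otimes\Hh$ by first applying $G_1\otimes1$, and then applying
$W_1^*$ on the summand where $0\notin\omega$ and $(1\otimes W_1^*)V$ on the
summand where $0\in\omega$. The endomorphism $\delta(Y):=D^*(1\otimes Y)D$
satisfies \eqref{eq:skew}. The indicator of the event $k\in\omega$ commutes with
$\delta^{k+1}(\bh)$, so $\tail(\delta)$ commutes with $L^\infty(\Omega)\otimes1$.
By Proposition~\ref{prop:embed}, $\delta$ is a common tail-preserving extension,
and in particular it is ergodic.

Finally, $k$ applications of $D$ take $1\otimes e_0\otimes\xi_0$ to the tensor
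product of $f_0\otimes\dots\otimes f_{k-1}$ with a unit vector of $\Hh$, where
\[
f_l:=\sqrt{1-\lambda(l)}\,e_*+\sqrt{\lambda(l)}\,e_{l,0}.
\]
So this vector gives a pure state of the Cuntz algebra which extends the product
state $\omega_f$, and $\delta$ is the endomorphism associated with $\omega_f$ in
\cite[Corollary~4.4]{fl}.
\end{proof}

\subsection*{B. There is no universal shift}

The function $\lambda$ in Theorem~\ref{thm:product}(1) has to depend on the
given family.

\begin{prop}
For every shift $\beta$ of a von Neumann algebra there is a product shift which
does not embed in $\beta$.
\end{prop}

\begin{proof}
Fix a normal state $\rho$ on the algebra of $\beta$. By \eqref{eq:martingale}
there are integers $k_m$ such that
\begin{equation}\label{eq:forget}
\norm{\rho\circ\beta_{k_m}-\rho\circ\beta_{k_m+w_m}}<1/m.
\end{equation}
Choose $t_m\ge k_m+w_m$ with $t_m-w_m\ge t_{m-1}+w_{m-1}$, define $\lambda$ by
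\eqref{eq:lambda}, and put $\gamma:=\gamma^\lambda$. Let $x_m\in L^\infty(\nu)$
be the indicator of the event that $\omega$ meets $I_m-k_m-w_m$. Then
$\gamma_{k_m+w_m}(x_m)$ is the indicator that $\omega$ meets $I_m$, which tends
strongly to $1$. On the other hand, $\gamma_{k_m}(x_m)$ is the indicator that
$\omega$ meets $I_m-w_m$, which tends strongly to $0$. If $j$ embedded $\gamma$
in $\beta$, evaluating \eqref{eq:forget} at $j(x_m)$ would give a contradiction.
\end{proof}

\subsection*{C. Tensor products do not suffice}

The simplest tail-preserving extensions of $\alpha$ are the tensor products
$\alpha\otimes\gamma$ with $\gamma$ a shift on a type~I factor.
Corollary~\ref{cor:classify} becomes false if only these are allowed.

Let $P=\NN$ and consider two pure states of period two on
$M_2\otimes M_2\otimes\cdots$. The first is the product state given by the
alternating sequence $e_0,e_1,e_0,\dots$ of basis vectors. The second is the
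product of maximally entangled states on the pairs of sites $(1,2),(3,4),\dots$.
Let $\alpha$ and $\beta$ be the corresponding ergodic endomorphisms. By
\cite[Corollary~4.5]{fl} both tail systems are the flip of $\CC^2$.

For an endomorphism $\delta$ of $\bh$ with this tail system, consider the
following property: there are a projection $q\in\delta(\bh)'$ and a minimal
projection $z$ of the tail such that $\delta^k(q)-\delta^k(z)\to0$ strongly.
This is a conjugacy invariant. It holds for $\alpha$, with $q$ the projection
onto $e_0$ at the first site, and hence it holds for every $\alpha\otimes\gamma$.

It fails for every $\delta=\beta\otimes\gamma'$. Indeed, the two minimal
projections of $\tail(\beta)$ contain unit vectors $\xi_0$ and $\xi_1$ which
implement the second state and its translate, and both restrict to the trace at
every site after the first. So for any unit vector $\zeta$ and any
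$q\in\delta(\bh)'$, the vectors $\xi_0\otimes\zeta$ and $\xi_1\otimes\zeta$ give
the same expectation to $\delta^k(q)$ for all $k\ge1$. Their expectations of
$\delta^k(z)$ differ by $1$. Thus $\alpha\otimes\gamma$ and $\beta\otimes\gamma'$
are never conjugate, although $\alpha$ and $\beta$ have a common tail-preserving
extension of index two.

\begin{thebibliography}{99}

\bibitem{am} R. L. Adler and B. Marcus, {\em Topological entropy and equivalence
of dynamical systems}, Mem. Amer. Math. Soc. {\bf 20} (1979), no.~219.

\bibitem{arv89} W. Arveson, {\em Continuous analogues of Fock space}, Mem. Amer.
Math. Soc. {\bf 80} (1989), no.~409.

\bibitem{arv07} W. Arveson, {\em The asymptotic lift of a completely positive
map}, J. Funct. Anal. {\bf 248} (2007), 202--224.

\bibitem{ac} W. Arveson and D. Courtney, {\em Lifting endomorphisms to
automorphisms}, Proc. Amer. Math. Soc. {\bf 136} (2008), 2073--2079.

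\bibitem{ak} W. Arveson and A. Kishimoto, {\em A note on extensions of
semigroups of ${}^*$-endomorphisms}, Proc. Amer. Math. Soc. {\bf 116} (1992),
769--774.

\bibitem{biss} P. Bikram, M. Izumi, R. Srinivasan and V. S. Sunder,
{\em Extendable endomorphisms on factors}, arXiv:1211.2576.

\bibitem{bjp} O. Bratteli, P. E. T. Jorgensen and G. L. Price,
{\em Endomorphisms of $\bh$}, Proc. Sympos. Pure Math. {\bf 59} (1996), 93--138.

\bibitem{con} A. Connes, {\em Classification of injective factors}, Ann. of
Math. {\bf 104} (1976), 73--115.

\bibitem{cw} A. Connes and E. J. Woods, {\em Hyperfinite von Neumann algebras
and Poisson boundaries of time dependent random walks}, Pacific J. Math.
{\bf 137} (1989), 225--243.

\bibitem{ew} G. A. Elliott and E. J. Woods, {\em The equivalence of various
definitions for a properly infinite von Neumann algebra to be approximately
finite dimensional}, Proc. Amer. Math. Soc. {\bf 60} (1976), 175--178.

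\bibitem{far} I. Farah, {\em A dichotomy for the Mackey Borel structure},
Proceedings of the 11th Asian Logic Conference, World Scientific, 2012, 86--93.

\bibitem{fl} N. J. Fowler and M. Laca, {\em Endomorphisms of $\bh$, extensions
of pure states, and a class of representations of $\mathcal O_n$},
arXiv:funct-an/9709004.

\bibitem{kak} S. Kakutani, {\em On equivalence of infinite product measures},
Ann. of Math. {\bf 49} (1948), 214--224.

\bibitem{kec} A. S. Kechris, {\em Classical Descriptive Set Theory}, Springer,
1995.

\bibitem{klp} D. Kerr, H. Li and M. Pichot, {\em Turbulence, representations,
and trace-preserving actions}, Proc. London Math. Soc. {\bf 100} (2010),
459--484.

\bibitem{kre} U. Krengel, {\em Transformations without finite invariant measure
have finite strong generators}, Lecture Notes in Math. {\bf 160}, Springer,
1970, 133--157.

\bibitem{laca} M. Laca, {\em Endomorphisms of $\bh$ and Cuntz algebras},
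J. Operator Theory {\bf 30} (1993), 85--108.

\bibitem{pow67} R. T. Powers, {\em Representations of uniformly hyperfinite
algebras and their associated von Neumann rings}, Ann. of Math. {\bf 86} (1967),
138--171.

\bibitem{pow87} R. T. Powers, {\em A non-spatial continuous semigroup of
${}^*$-endomorphisms of $\bh$}, Publ. Res. Inst. Math. Sci. {\bf 23} (1987),
1053--1069.

\bibitem{pow88} R. T. Powers, {\em An index theory for semigroups of
${}^*$-endomorphisms of $\bh$ and type II$_1$ factors}, Canad. J. Math.
{\bf 40} (1988), 86--114.

\bibitem{sta} P. J. Stacey, {\em Product shifts on $B(H)$}, Proc. Amer. Math.
Soc. {\bf 113} (1991), 955--963.

\bibitem{taka} Y. Takahashi, {\em Absolute continuity of Poisson random fields},
Publ. Res. Inst. Math. Sci. {\bf 26} (1990), 629--647.

\bibitem{tak} M. Takesaki, {\em Theory of Operator Algebras I--III}, Springer,
1979--2003.

\end{thebibliography}

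\end{document}
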